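# The complete structure of non-spacelike geodesics at the naked singularity of spherical and quasi-spherical dust collapse

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all null and timelike geodesics that begin or end at the central singularity of a dust cloud whose shells collapse with a delay proportional to $r^n$, $0<n<3$. The cloud need not be marginally bound, and it may be a Szekeres model with no Killing vector. No limiting tangent is assumed. Along every outgoing geodesic, the ratio of the area radius to the Schwarzschild radius tends to $1$, $3/2$ or $\infty$. We find the size of each family and the growth of energy and curvature along it. The geodesics with limit $3/2$ wind infinitely often, and along them the Ricci curvature grows faster than the inverse square of the affine parameter.

## 1 Introduction

The Tolman–Bondi–Lemaître (TBL) models of dust collapse develop a naked central singularity for a large class of regular data [1]. Let $R$ be the area radius, $F$ twice the mass, and $r$ the comoving radius. Suppose that the shell $r$ becomes singular a time $\sim cr^n$ after the centre. The generic case for smooth data without shell crossings is $n=2$.

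Deshingkar and Joshi [2] studied the radial geodesics of marginally bound models with $n<3$ by means of self-consistent expansions. They found two behaviours at the singularity: the Cauchy horizon direction $R\sim X_0r^{1+2n/3}$, and the apparent horizon direction $R\sim F$. The same method later led to the conclusion that non-radial geodesics emerge only along $R\sim F$ [3].

Several rigorous results have followed. Mena and Nolan proved that non-radial null geodesics and timelike geodesics emerge whenever radial null ones do [4]. Ortiz and Sarbach analysed the radial null geodesics of bound models [5]. The self-similar case was studied in [6], and photon surfaces reaching the singularity were found in [7].

The closest work to ours is that of Ortiz, Sarbach and Zannias [8]. They wrote the null geodesic equations of bound TBL models as an asymptotically autonomous system. They found that the limiting system has an attractor at $R=F$ and a saddle at $R=3F/2$, and they proved that rays passing near the attractor come from the singularity. They explicitly left open whether other limits occur.

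Less is known without spherical symmetry. Nolan and Debnath [9] showed that the Szekeres models [10] have no radial null geodesics unless they are axially symmetric. They posed the behaviour of the remaining geodesics as an open problem.

We give here a complete classification for $0<n<3$, valid for TBL and Szekeres models alike. There are exactly three families of outgoing non-spacelike geodesics, and one family of ingoing ones. The saddle of [8] is realized by actual null and timelike geodesics, so the list in [3] is incomplete even in spherical symmetry.

Section 2 describes the models. In Section 3 we classify the singular geodesics, count them, and compute the curvature growth. Section 4 summarizes the results and their limits.

## 2 The Szekeres model and gravitational collapse

The quasi-spherical Szekeres metric is
$$g=-dt^2+\frac{\Phi^2}{W^2}dr^2+R^2\omega_r,\qquad W=\sqrt{1+f(r)},\qquad \Phi=R'+R\psi ,$$
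where
$$\omega_r=e^{2\sigma}(dx_1^2+dx_2^2),\qquad e^{\sigma}=\frac{2S}{S^2+(x_1-S_1)^2+(x_2-S_2)^2},\qquad \psi=\sigma'.$$
A dot denotes $\partial_t$ and a prime denotes $\partial_r$. The functions $S>0$, $S_1$, $S_2$ depend only on $r$, and each $\omega_r$ is a round unit metric. The function $\psi$ is a dipole on this sphere, with amplitude
$$a(r)=S^{-1}\sqrt{S'^2+S_1'^2+S_2'^2}.$$
The TBL models are those with $a=0$.

The field equations for collapsing dust of density $\epsilon$ give
$$-\dot R=V:=\sqrt{f+\frac FR},\qquad \epsilon=\frac{F'+3F\psi}{R^2\Phi},\qquad t_0(r)-t=\int_0^R\frac{d\rho}{\sqrt{f+F/\rho}} .\tag{1}$$
The shell $r$ is singular at $t=t_0(r)$. We choose the origin of time so that $t_0(0)=0$.

**Assumptions.** The free functions are smooth for small $r>0$, and $F,f,t_0\to0$ as $r\to0$. For some constants $F_0,c,\eta>0$ and some real $n\in(0,3)$,
$$F'=3F_0r^2\,(1+O(r^\eta)),\quad t_0'=ncr^{n-1}(1+O(r^\eta)),\quad f'=O(r),\quad a=O(r^{\eta-1}).\tag{2}$$

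Any bounded dipole is allowed. The models of [2] with $n<3$ have $f=a=0$, $F=F_0r^3+F_nr^{3+n}+\cdots$ and $c=-F_n/(3F_0^{3/2})$.

We may take $\eta\le\min(2n/3,\,1-n/3)$. Since $a$ is integrable, $\omega_r$ tends to a round metric $\omega_0$, with error $O(r^\eta)$ in all angular derivatives. Put
$$\alpha=1+\tfrac{2n}{3},\qquad X=\frac R{r^\alpha},\qquad X_0=\big(\tfrac32c\sqrt{F_0}\big)^{2/3},\qquad N=\frac{nc}{F_0}\,r^{n-3},$$
$$v=\frac VW,\qquad m=\frac R{r\Phi},\qquad h=\frac{R\dot\Phi}{W\Phi},\qquad \delta=r^\eta+\frac Rr .$$
Note that $v=1$ exactly on the apparent horizon $R=F$.

**Lemma.** As $(t,r)\to(0,0)$ we have $\delta\to0$ and $\Phi>0$, and
$$(X/X_0)^{3/2}=(1-t/t_0)(1+O(\delta)),\qquad v^2=(F/R)(1+O(\delta)),\tag{3}$$
$$1/m=(1+Nv^3)(1+O(\delta))=\big[1+(\alpha-1)(X_0/X)^{3/2}\big](1+O(\delta)),\tag{4}$$
$$vh=\frac F{2RW^2}-\frac32mv^2(1+O(\delta)),\qquad \epsilon=\frac{3mF}{R^3}(1+O(\delta)).\tag{5}$$
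The $O(\delta)$ terms keep their order under $R\partial_R$ at fixed $r$ and under angular derivatives.

*Proof.* With $\rho=r\varrho$, the integral in (1) is at least a positive constant times $\int_0^{R/r}(1+1/\varrho)^{-1/2}d\varrho$. Hence $R/r\to0$, and $\kappa=fR/F=O(R/r)$. The integral equals $\frac23R^{3/2}F^{-1/2}(1+O(\kappa))$, which gives (3).

Differentiating (1) gives
$$R'=Vt_0'+\frac V2\int_0^R\frac{f'+F'/\rho}{(f+F/\rho)^{3/2}}\,d\rho=Vt_0'+\frac Rr(1+O(\delta)),$$
$$2V\dot\Phi=\frac{F\Phi}{R^2}-\frac{F'+3F\psi}{R}-f'-2f\psi .$$
Since $r\psi=O(r^\eta)$, these yield (4) and (5). In the form just displayed, the errors depend on $R$ through smooth functions of $\kappa$ and $rf'R/F$, and on the angles through $r\psi$. This gives the last statement. ∎

In particular,
$$m\le1+O(\delta),\qquad mv^3=O(r^{3-n}),\qquad h=\tfrac v2\,(1-3m+O(\delta)).$$
For $t\ge0$ the variable $X$ is bounded. In that region, therefore, $\delta=O(r^\eta)$ and $v^2\ge c_1r^{2-2n/3}$ for some $c_1>0$. Below, $C$ denotes a positive constant that may change from line to line.

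## 3 Non-spacelike geodesics in Szekeres models

### 3.1 Basic geodesic equations

Let $k$ be an affine parameter, and write the tangent as
$$K=\gamma\,\partial_t+p\,\frac W\Phi\,\partial_r+\mathbf q,\qquad g(K,K)=B\in\{0,-1\}.$$
Here $\mathbf q$ is tangent to the shell and has length $q$. We identify it with its components in the orthonormal frame $R^{-1}e^{-\sigma}\partial_{x_i}$.

Set $\mathbf b=R\nabla\psi/(W\Phi)$, where $\nabla$ refers to $\omega_r$. Then $|\mathbf b|\le ram/W=O(mr^\eta)$. The geodesic equations are
$$\frac RW\frac{d\gamma}{dk}=vq^2-hp^2,\qquad \frac RW\frac{dp}{dk}=q^2-h\gamma p-p\,\mathbf q\cdot\mathbf b,\qquad \frac RW\frac{D\mathbf q}{dk}=(v\gamma-p)\mathbf q+p^2\mathbf b .\tag{6}$$
The derivative $D$ includes the connection term of $\omega_r$, which is quadratic in $\mathbf q$ and orthogonal to it.

We call a non-spacelike geodesic in $r>0$ *singular* if $(t,r)\to(0,0)$ at one of its ends. It is *outgoing* if that end is in the past, and *ingoing* otherwise. We always let $k$ increase away from the singular end. Thus $\gamma>0$ on outgoing geodesics and $\gamma<0$ on ingoing ones.

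At a zero of $p$, either $dp/dk>0$ or the geodesic is a dust world line. So $r$ has no local maximum along any other geodesic, as observed in [9]. This has two consequences. First, our definition omits only the central world line. Second, $p>0$ near the singular end, so we may introduce
$$ds=-\frac\Phi R\,dr=-\frac{Wp}{R}\,dk,\qquad z=\frac\gamma p,\qquad \mathbf y=\frac{\mathbf q}p,\qquad y=|\mathbf y|,\qquad u=vz .$$
Since $(\ln r)_s=-m$ and $m$ is bounded, the singular end is at $s=+\infty$. The normalization reads $1+y^2-z^2=B/p^2$.

Equations (1) and (6) give the exact relations
$$z_s=h(1-z^2)+y^2(z-v)-z\,\mathbf y\cdot\mathbf b,\tag{7}$$
$$D\mathbf y/ds=\big[1+y^2-(v+h)z\big]\mathbf y-\mathbf b-(\mathbf y\cdot\mathbf b)\mathbf y,\tag{8}$$
$$(\ln p)_s=hz-y^2+\mathbf y\cdot\mathbf b,\qquad (\ln R)_s=u-1+mr\psi,\tag{9}$$
$$v_s=h-\frac{Fz}{2RW^2}+vmr\Big(\psi+\frac{f'}{2W^2}\Big).\tag{10}$$
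The angular position moves at the rate $-\mathbf y/W$ with respect to $\omega_r$. By the Lemma,
$$(\ln v)_s=\tfrac12(1-3m-u)+O\big(\delta(1+|u|)\big),\qquad (\ln X)_s=u-1+\alpha m+O(\delta).\tag{11}$$

The angular momentum $\ell=Rq=Rpy$ is not conserved. However, (8) and (9) give $(\ln\ell)_s=mr\psi-\mathbf y\cdot\mathbf b/y^2$ where $y>0$. Hence
$$\Big|\frac{d\ln\ell}{dr}\Big|\le a\Big(1+\frac1{Wy}\Big).\tag{12}$$
The function $y$ is locally Lipschitz, and relations involving $y_s$ are meant almost everywhere.

### 3.2 The three families of singular geodesics

**Theorem 1.** Under (2), every singular geodesic is of exactly one of the following types.

- **(A)** *Apparent horizon type:* $R/F\to1$ and $(v,z,y)\to(1,1,0)$.
- **(P)** *Photon sphere type:* $R/F\to3/2$, $(v,z,y)\to(\sqrt{2/3},\sqrt{3/2},\sqrt{1/2})$, and $\ell\to\ell_0\in(0,\infty)$.
- **(C)** *Cauchy horizon type:* $R\sim X_0r^\alpha$, so that $R/F\to\infty$. Moreover $y=O(r^\eta)$, the angular position converges, $z\to z_0$ with $1\le|z_0|<\infty$, and $p\to p_0\in(0,\infty)$.

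Every ingoing singular geodesic is of type (C).

*Proof.* All statements refer to sufficiently large $s$. Steps 1–5 concern an outgoing geodesic, for which $t>0$, $z\ge1$ and $\delta=O(r^\eta)$.

**Step 1: $v<\sqrt2$.** Where $v\ge\sqrt2$ we have $u\ge\sqrt2$. There $v_s<0$ by (11), and $R_s>0$ by (9). Since $R\to0$, the function $v$ must fall below $\sqrt2$, and it cannot return.

**Step 2: an energy inequality.** We claim that
$$2u\le1+y^2+v^2.\tag{13}$$
This says that $(\gamma-vp)^2+B\ge0$, so it is immediate for null geodesics.

For timelike geodesics it suffices to show that $\zeta=1-\gamma+vp$ is negative. In spherical symmetry $W(\gamma-vp)$ is the Kodama energy, so we are excluding bound orbits.

Put $\Pi=\sqrt{p^2+q^2}$. From (6) and (10),
$$\zeta_s=-\gamma\Big(\frac F{2RW^2}-vh\Big)+v\,\mathbf q\cdot\mathbf b+vpmr\Big(\psi+\frac{f'}{2W^2}\Big).$$
By (5), this is
$$r\frac{d\zeta}{dr}=\tfrac32v^2\gamma\,(1+O(r^\eta))+O(r^\eta)\,v\Pi .$$
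Since $\gamma-1\ge\Pi^2/(2\gamma)$, we have $\zeta\le v\Pi-\Pi^2/(2\gamma)$. Wherever $\zeta\ge0$, it follows that $\Pi\le2v\gamma$ and $\zeta\le v^2\gamma/2$. At such points
$$r\frac{d\zeta}{dr}\ge\tfrac54v^2\gamma\ge2\zeta+\tfrac14c_1r^{2-2n/3}.$$

If $\zeta\ge0$ for all small $r$, then $d(\zeta/r^2)/dr\ge\frac14c_1r^{-1-2n/3}$. The right side is not integrable at $r=0$, which is a contradiction. So $\zeta<0$ at some small $r$. It stays negative for smaller $r$, because $d\zeta/dr>0$ at every zero. This proves (13).

**Step 3: bounds on $y$ and $u$.** We have $(v+h)z\le\frac85u$. Thus (8) and (13) give
$$y_s\ge\tfrac15\,y\,(1+y^2-4v^2)-Cr^\eta(1+y^2).$$
If $y\ge4$, then $y_s\ge y^3/20$, and $y$ would become infinite at finite $s$. Therefore $y<4$, and $u<10$ by (13). We also obtain
$$y_s\ge y/10-Cr^\eta\qquad\text{whenever }v^2\le1/10.\tag{14}$$

We next show that *either $v\to0$ or $\liminf v>0$*. By (11), $(\ln v)_s$ is bounded. Choose $v_1\le1/2$ so small that $v(s_0)\le v_1$ forces $v^2\le1/10$ on $[s_0,s_0+30]$. If also $y(s_0)>1/2$, then (14) gives $y(s_0+30)>4$, which is impossible. Hence $v\le v_1$ implies $y\le1/2$, and then $u\le3/4$ by (13).

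Fix any $v_2\in(0,v_1]$. At points where $v=v_2$ we have $m=O(r^{3-n})$, so $(\ln v)_s\ge\frac18-o(1)>0$. The level $v_2$ is therefore eventually crossed only upwards. This proves the alternative.

**Step 4: the case $\liminf v>0$.** Now $m=O(r^{3-n})$, and $z=u/v$ is bounded. Up to errors $O(r^\eta)$, the bounded triple $(v,z,y)$ satisfies
$$v_s=\tfrac v2(1-vz),\qquad z_s=\tfrac v2(1-z^2)+y^2(z-v),\qquad y_s=y\big(1+y^2-\tfrac32vz\big).\tag{15}$$
For null rays this is equivalent to the limiting system of [8].

Let $\Omega$ be the compact set of limit points of the triple. Through each point of $\Omega$ passes a solution of (15) that remains in $\Omega$ for all $s\in\mathbb R$. This standard fact [11] follows by applying the Arzelà–Ascoli theorem to translates in $s$.

*Suppose that $\Omega$ meets $y=0$.* On the corresponding solution, $y\equiv0$, $z\ge1$, and $v$ is bounded below. Then (15) gives $z\to1$ and $v\to1$, so $(1,1,0)\in\Omega$.

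The eigenvalues of (15) at this point are $-\frac12,-1,-\frac12$. Hence there is a positive definite quadratic form $Q$ in $(v-1,z-1,y)$ such that, near the point,
$$Q_s\le-Q/C+Cr^\eta.\tag{16}$$
The geodesic comes arbitrarily close to the point at arbitrarily large $s$. By (16) it converges to it, and is of type (A).

*Suppose that $\Omega$ does not meet $y=0$.* Then $y$ is bounded below, and (12) shows that $\ell\to\ell_0\in(0,\infty)$. Therefore $p=\ell/(Ry)\to\infty$, and $z^2=1+y^2$ on $\Omega$.

Put $w=v^2$ and $d\varphi=y\,ds$. On $\Omega$, the system (15) gives
$$\frac{dw}{d\varphi}=\frac{w(1-vz)}y,\qquad \frac{d^2w}{d\varphi^2}=w\big(\tfrac32w-1\big).$$
At a point of $\Omega$ where $w$ is largest, the second equation gives $w\le2/3$. At a point where $w$ is smallest, it gives $w\ge2/3$. So $w\equiv2/3$ on $\Omega$. It follows that $vz=1$ and $y^2=1/2$ there, and the geodesic is of type (P).

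**Step 5: the case $v\to0$.** If $y$ exceeded $20Cr^\eta$ at some point, with $C$ as in (14), it would grow exponentially from then on. So $y=O(r^\eta)$, and (13) gives $u\le\frac12+o(1)$.

By (4), choose $X_1>0$ such that $X\le X_1$ implies $m\le1/15$. If $X\le X_1$ at some point, then (11) shows that $X$ decreases and $v$ increases from then on. This contradicts $v\to0$.

Thus $X>X_1$. It follows that $m$ is bounded below, $v=O(r^\eta)$, and $\int r^\eta ds<\infty$. Equation (7) now gives $(\ln z)_s=-\frac u2(1-3m)+O(r^\eta)$. Combining this with (11),
$$\Big(\ln\frac{1-u}{z}\Big)_s=\frac{u^2}{2(1-u)}+O(r^\eta).$$
Hence $(1-u)/z$ is bounded away from zero, and $z$ is bounded.

**Step 6: ingoing geodesics.** Here $t<0$. By (3) and (4), $X\ge X_0(1-o(1))$, $v=O(r^\eta)$ and $m\ge1/\alpha-o(1)$. Since $\alpha<3$, we have $h<0$.

The first equation in (6) then shows that $|\gamma|$ increases towards the singularity. Consequently $\gamma^2/(p^2+q^2)=\gamma^2/(\gamma^2+B)$ is bounded, which means $|z|\le C\sqrt{1+y^2}$. Equation (8) gives
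$$y_s\ge(1+y^2)\big(y/2-Cr^\eta\big).$$
Since $y$ cannot blow up at finite $s$, we obtain $y=O(r^\eta)$. So $z$ is bounded in this case too.

**Step 7: conclusion of Steps 5 and 6.** In both cases $z$ is bounded and $m$ is bounded below. By (3),
$$\Big|\frac{dt}{dr}\Big|=\frac{|z|R}{Wmr}\le C\,(|t|+r^n)^{2/3}.$$
For $Z=|t|+r^\alpha$ this gives $d(Z^{1/3})/dr\le C(1+r^{\alpha/3-1})$. Hence $t=O(r^\alpha)$, and $t/t_0=O(r^{1-n/3})$.

Equations (3) and (4) give $X=X_0+O(r^\eta)$ and $m=1/\alpha+O(r^\eta)$. The $s$-derivatives of $z$, of $\ln p$ and of the angular position are all $O(r^\eta)$, and so are integrable. The geodesic is of type (C). ∎

In a TBL model, radial geodesics have $y\equiv0$. For them Theorem 1 proves the two-direction picture of [2]. The theorem also shows that, apart from the central world line, no timelike geodesic has $|K^t|\to1$ at the singularity.

### 3.3 The size of the families

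Unparametrized null geodesics form a five-dimensional manifold, and timelike geodesics a six-dimensional one. As local coordinates we use their data on a shell of fixed small $r$.

**Theorem 2.**

1. For each point of the sphere and each real $z_0$ with $|z_0|\ge1$, there is exactly one geodesic of type (C) with that limiting position and with $z\to z_0$. It is null if and only if $|z_0|=1$, and outgoing if and only if $z_0>0$.
2. In each of the two manifolds, the geodesics of type (A) form a nonempty open set.
3. In each of the two manifolds, the geodesics of type (P) form a nonempty countable union of Lipschitz hypersurfaces.

*Proof of 1.* Use a conformal chart $\mathbf x$ centred at the given point, and put
$$T=t/r^\alpha,\qquad \xi=\big(T-X_0z,\ r^{-\eta/2}\mathbf y,\ z-z_0,\ \mathbf x\big).$$
Every geodesic of type (C) with the stated limits has $\xi\to0$, since $dt/dr\sim\alpha X_0z_0r^{\alpha-1}$.

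For $|\xi|\le1$, the quantities $X-X_0$, $m-1/\alpha$, $v$, $h$ and $\mathbf b$ are $O(r^\eta)$, together with their first derivatives in $T$ and $\mathbf x$. Also $r\,dT/dr=-\alpha T+zX/(mW)$. With (7) and (8), this gives
$$r\frac{d\xi}{dr}+M\xi=r^{\eta/2}G(r,\xi),\qquad M=\mathrm{diag}\big(\alpha,\ \alpha+\tfrac\eta2,\ \alpha+\tfrac\eta2,\ 0,\ 0,\ 0\big),$$
where $G$ is bounded and Lipschitz in $\xi$, uniformly in $r$.

The solutions with $\xi\to0$ are exactly the fixed points of
$$\xi(r)\longmapsto\int_0^r(\rho/r)^M\rho^{\eta/2-1}G(\rho,\xi(\rho))\,d\rho .$$
For small $r_1$ this map is a contraction of the unit ball of bounded continuous functions on $(0,r_1]$. This gives existence and uniqueness.

We recover $p$ from (9), and it has a finite positive limit. The identity $g(K,K)/p^2=1+y^2-z^2\to1-z_0^2$ determines the causal character.

*Proof of 2.* By (16), a small ellipsoid $Q<Q_0$ is invariant for increasing $s$, provided $r$ is small. Inside it $R\asymp r^3$. A geodesic that enters it therefore continues down to $r=0$, with $t\to0$, and is of type (A).

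Entering the ellipsoid is an open condition, and both null and timelike data satisfy it. Every geodesic of type (A) enters it.

*Proof of 3.* Put $\lambda=-B/\ell^2\ge0$, so that $z^2=1+y^2+\lambda R^2y^2$. Null geodesics have $\lambda=0$. Let $\Theta$ denote the angular position together with the direction of $\mathbf y$. We regard $\Theta$ as a point of the unit tangent bundle of $\omega_0$.

To compare different geodesics, use the common parameter
$$\tau=\frac N{3-n},\qquad\text{for which}\qquad \frac{ds}{d\tau}=\frac1{mN}=v^3+O(r^\eta).\tag{17}$$
Fix $\lambda_1>0$. For $(v,y)$ near $(\sqrt{2/3},\sqrt{1/2})$ and $\lambda\le2\lambda_1$, the equations become
$$v_\tau=\tfrac12v^4\big(1-v\sqrt{1+y^2}\big)+O(r^\eta),$$
$$y_\tau=v^3y\big(1+y^2-\tfrac32v\sqrt{1+y^2}\big)+O(r^\eta),$$
$$\lambda_\tau=O(r^\eta),\qquad \Theta_\tau=-v^3y\,\mathcal G(\Theta)+O(r^\eta).$$
Here $\mathcal G$ generates the geodesic flow of $\omega_0$. By the Lemma, the errors are $O(r^\eta)$ in $C^1$ with respect to $(v,y,\lambda,\Theta)$.

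The leading $(v,y)$ system has a saddle with eigenvalues $\pm\mu$, where $\mu=(2/3)^{3/2}/\sqrt2$. Let $\xi_\pm$ be linear eigencoordinates centred there. Take a small box $|\xi_\pm|\le\nu$, and then a small $r_1$.

For $r\le r_1$, solutions cross the faces $|\xi_-|=\nu$ strictly inwards and the faces $|\xi_+|=\nu$ strictly outwards. By (12), $\lambda$ changes by a factor of at most $2$ while a solution is in the box.

Fix $\xi_-$, $\Theta$ and $\lambda\le\lambda_1$ at $r=r_1$. The initial values of $\xi_+$ that lead to an exit through the two outgoing faces form disjoint, nonempty, relatively open subsets of $[-\nu,\nu]$. So some value gives a solution that never leaves the box. It is a singular geodesic, and it is of type (P) by Theorem 1.

For two solutions that remain in the box, set
$$\Gamma=|\Delta\xi_+|,\qquad \Sigma=|\Delta\xi_-|+|\Delta\lambda|+\theta\,d(\Theta_1,\Theta_2),$$
where $\Delta$ denotes their difference and $d$ is the bi-invariant distance on the unit tangent bundle $SO(3)$. The flow of $\mathcal G$ preserves $d$. Choosing $\theta$, $\nu$ and $r_1$ small, in that order, we therefore get
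$$\Gamma_\tau\ge\mu\Gamma-\tfrac\mu8(\Gamma+\Sigma),\qquad \Sigma_\tau\le\tfrac\mu8(\Gamma+\Sigma).$$
If $\Gamma>\Sigma$ at $r_1$, then $(\Gamma-\Sigma)_\tau\ge\frac\mu2(\Gamma-\Sigma)$ from then on. This is impossible, because $\Gamma$ is bounded.

Hence $\Gamma\le\Sigma$. The value of $\xi_+$ found above is thus unique, and it is a Lipschitz function of $(\xi_-,\lambda,\Theta)$. Every geodesic of type (P) lies on such a graph, for some integer $\lambda_1$ and some small rational $r_1$. ∎

### 3.4 Redshift and curvature growth

Write $\mathcal R=R_{ab}K^aK^b=\epsilon(\gamma^2+B/2)$. The relation $\asymp$ means that the ratio is bounded above and below by positive constants.

**Theorem 3.** Every singular geodesic reaches the singularity at a finite affine parameter, which we take to be $k=0$. As $k\to0$ the following hold.

**(C)** The energy $\gamma$ has a finite nonzero limit, and
$$k^2\mathcal R\asymp k^{(6-2n)/(3+2n)}\to0 .$$

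**(A)** The energy diverges exponentially in $N$:
$$\ln\gamma\sim\frac N{2(3-n)},\qquad \frac RF-1\sim\frac6N,\qquad k^2\mathcal R\sim\frac6{(3-n)\,|\ln k|}.$$

**(P)** We have $\gamma\sim\sqrt3\,\ell_0/R$ and
$$k^2\mathcal R\sim\frac{2\sqrt6}{3(n+3)^2}\,N\asymp k^{-(3-n)/(3+n)}\to\infty .$$
The angle swept out between the shell $r$ and a fixed outer shell is asymptotic to $2N/\big(3\sqrt3\,(3-n)\big)$.

*Proof.* For type (C), $dR/dk\to p_0$ and $\epsilon\sim3F/(\alpha R^3)\asymp R^{3/\alpha-3}$. This gives the claim.

For the other two types, (4) and (5) give $m\sim1/(Nv^3)$ and $\epsilon\sim3v^3/(NF^2)$.

For type (P), $\gamma=z\ell/(Ry)\sim\sqrt3\,\ell_0/R$. Also
$$r\frac{dk}{dr}=\frac R{mWp}\sim\frac{Nv^3R^2y}{\ell_0},$$
which is asymptotic to a constant times $r^{n+3}$. Therefore $k\asymp r^{n+3}$ and $k\gamma\sim NF/(n+3)$. Multiplying $(k\gamma)^2$ by $\epsilon$ gives the curvature estimate. The angle is $\int y\,ds/W\sim yv^3\tau$, by (17).

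For type (A), $s\sim\tau$. Equation (9) gives $(\ln p)_s\to\frac12$ and $(\ln R)_s\to0$. Hence $\ln\gamma\sim s/2$, and
$$k=\int_s^\infty\frac{R\,ds}{Wp}\sim\frac{2R}p .$$
Thus $|\ln k|\sim s/2$, $k\gamma\sim2F$ and $k^2\mathcal R\sim12/N$.

It remains to estimate $\chi=R/F-1$. Since $m\asymp1/s$, equation (8) gives $y_s\le-y/4+o(1/s)$. So $y=o(1/s)$, and $z^2-1=y^2-B/p^2=o(1/s)$. Using $v^2-1=-\chi/\big((1+\chi)W^2\big)$ in (9), we find
$$\chi_s=-\big(\tfrac12+o(1)\big)\chi+\frac{3+o(1)}N,\qquad N\sim(3-n)s .$$
Integration gives $\chi\sim6/N$. ∎

For the models of [2], part (A) gives
$$R-F\sim-\frac{18F_0^{7/2}}{nF_n}\,r^{6-n}.$$
This is the correction that was tested numerically in [2]. We now know that it holds along every geodesic of type (A). Our growth rate for $\gamma$ agrees with that in [3], and is half the rate printed for timelike geodesics in [2].

Theorem 3 also settles the redshift. Exactly one light ray leaves the singularity in each direction with finite redshift. All other outgoing rays are infinitely redshifted relative to the dust.

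The singularity with $n<3$ is usually called weak along null geodesics, because $k^2\mathcal R\to0$ on the radial ones. The usual test of strength is $\liminf k^2\mathcal R>0$ [12]. It was known to hold along the central world line [13]. It was also known that non-radial geodesics in spherical symmetry end in a deformationally strong singularity [14].

Theorem 3 shows that, apart from the central world line, the test holds precisely along the geodesics of type (P), and that the limit there is infinite. For $n=2$ the three rates are
$$\mathcal R\asymp k^{-12/7}\ \ \text{(C)},\qquad \mathcal R\sim\frac6{k^2|\ln k|}\ \ \text{(A)},\qquad \mathcal R\asymp k^{-11/5}\ \ \text{(P)}.$$

## 4 Conclusion

For dust collapse satisfying (2), we have found all the non-spacelike geodesics at the central singularity. Almost every outgoing one is tangent to the apparent horizon. A family of codimension one spirals out from $R=3F/2$. The remaining geodesics, and all the ingoing ones, are labelled by a direction and a speed, as geodesics at a regular point would be. This structure does not depend on marginal binding or on any symmetry.

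The results are local, and they do not decide which geodesics escape from the cloud. We have not treated the critical case $n=3$, or dipoles of order $1/r$. The proofs of parts 1 and 2 of Theorem 2 also produce spacelike geodesics of types (C) and (A), with $|z_0|<1$ in the first case. We do not claim a complete classification of spacelike geodesics.
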